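\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{I\hspace{-.2mm}I}}
\newcommand{\IIo}{\mathring{\II}}
\newcommand{\Rico}{\mathring{\mathrm{Ric}}}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Positivity and uniqueness for higher Willmore energies}
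\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular Yamabe problem attaches a conformally invariant energy to a closed hypersurface of any dimension. For surfaces this is the Willmore energy, and its positivity in higher dimensions was left open by Gover and Waldron. We show that positivity fails in every dimension $n\geq3$: the energy takes all real values on convex Euclidean hypersurfaces, and is unbounded above and below in every isotopy class in every conformal manifold. We then prove that, for each even $n$, every higher Willmore energy of Euclidean hypersurfaces becomes non-negative, and vanishes only on round spheres, once enough of $\int|\IIo|^n$ is added. In $\R^5$ we find the exact amount needed. Finally, we exhibit a strictly convex, non-round hypersurface in $\R^5$ whose obstruction density vanishes. Thus the uniqueness of embedded Willmore spheres also fails, and balls are not the only convex domains on which the Loewner--Nirenberg problem has a solution smooth up to the boundary.
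\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a closed hypersurface $\Sigma$ of dimension $n\geq2$, embedded in a Riemannian manifold $(M,g)$ of dimension $d=n+1$, together with a choice of one of its two sides. For surfaces in $\R^3$ the basic conformal invariant is the Willmore energy, and two facts lie behind much of its usefulness. It is bounded below, with round spheres as minimisers; and round spheres are its only embedded critical points of genus zero~\cite{Bryant}. Gover and Waldron~\cite{GW15,GW16,GW} and Graham~\cite{Gra} showed that the singular Yamabe problem supplies a canonical analogue of this energy in every dimension. Our aim is to decide whether the two facts survive.

\subsection{The singular Yamabe energy}

Let $x$ be the signed distance to $\Sigma$, positive on the chosen side. There is a smooth function $\sigma=x+O(x^2)$, unique modulo $O(x^{d+1})$, such that
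\begin{equation}\label{S}
|\nabla\sigma|^2-\frac2d\,\sigma\Big(\Delta+\frac{\mathrm{Sc}}{2n}\Big)\sigma=1+\sigma^dB
\end{equation}
with $B$ smooth~\cite{ACF,GW15}. This says that $g^o=g/\sigma^2$ has scalar curvature $-d(d-1)$ to the highest order that can be arranged in general. The restriction $\B=B|_\Sigma$ is the {\it obstruction density}. In normal coordinates along $\Sigma$ the volume form of $g^o$ is
$$
x^{-d}\big(1+v_1x+\cdots+v_nx^n+O(x^{d})\big)\,dx\,dA\, ,
$$
and the {\it singular Yamabe energy} is
$$
\E(\Sigma):=\int_\Sigma v_n\,dA\, .
$$
We shall use three known results.
\begin{enumerate}[(a)]
\item The energy $\E$ is conformally invariant, and its gradient with respect to variations of $\Sigma$ is a non-zero constant multiple of $\B$~\cite{Gra,GW16}.
\item For even $n$, the density $\B$ has as linear leading term a non-zero multiple of $\Delta^{n/2}H$~\cite[Theorem 5.1]{GW15}.
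\item If $\Sigma$ bounds a domain $\Omega\subset\R^d$, there is a unique positive function on $\Omega$ that vanishes on $\Sigma$ and solves~\eqref{S} with right hand side $1$~\cite{LN}. It is smooth up to the boundary if and only if $\B=0$~\cite{ACF,Mazzeo}.
\end{enumerate}
For surfaces in $\R^3$ one has $\E=\frac14\int|\IIo|^2-\pi\chi$, and $\B=0$ is the Willmore equation. This suggests the following.

\begin{problem}\label{prob}
Let $n\geq3$.
\begin{enumerate}[(i)]
\item Is $\E$ non-negative, up to a sign and a topological term? If not, can it be made so without changing its leading term?
\item Is an embedded, or even a convex, hypersphere in $\R^d$ with $\B=0$ necessarily round?
\end{enumerate}
\end{problem}

The first part is raised in the introduction of~\cite{GW}, and is one of the motivations given there for constructing further energies. We settle it in all dimensions, beginning with a negative answer.

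\begin{theorem}\label{unb}
Let $n\geq3$. Then $\E$ takes every real value on the smooth convex hypersurfaces of $\R^{n+1}$. In any Riemannian manifold of dimension $n+1$, it is unbounded above and below on every isotopy class of closed hypersurfaces.
\end{theorem}

For odd $n$ a Euclidean energy changes sign with the choice of side, so the question of a repair arises for $n=2m$. By a {\it higher Willmore energy} we then mean a M\"obius invariant integral of a scalar polynomial in $\II$ and its covariant derivatives, whose gradient has a non-zero linear term. Examples are $\E$, the functional $\int N^A\mathsf P_{n}N_A$ of~\cite[Theorem 1.5]{GW}, and the Graham--Witten energy~\cite{GrW,GR}. After subtracting a multiple of the Euler characteristic and rescaling, such an energy vanishes on round spheres and has the form
\begin{equation}\label{normal}
\W=\int_\Sigma\Big(|\nabla^{m-1}\II|^2+\text{terms with at least four factors}\Big)\, .
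\end{equation}
We then call it {\it normalised}. Put $\A:=\int_\Sigma|\IIo|^n$.

\begin{theorem}\label{thr}
Let $n\geq4$ be even and let $\W$ be any normalised higher Willmore energy. There is a real number $t_*$ such that, on closed connected hypersurfaces of $\R^{n+1}$:
\begin{enumerate}[(i)]
\item if $t\geq t_*$ then $\W+t\A\geq0$, and for $t>t_*$ equality holds only for round spheres;
\item if $t<t_*$ then $\W+t\A$ is unbounded below.
\end{enumerate}
For the normalisation of $\E$ one has $t_*>0$.
\end{theorem}

When $n=4$ we determine the threshold, and obtain a sharp Willmore-type inequality. Below, $\Rico$ and $W$ are the trace-free Ricci and Weyl tensors of the induced metric.

\begin{theorem}\label{sharp}
For closed connected hypersurfaces in $\R^5$,
\begin{equation}\label{E4}
\E=\frac{\pi^2}2\chi-\frac3{128}\int_\Sigma\Big(|\nabla\II|^2+3|\Rico|^2+\frac{39}4|W|^2-\frac{109}9|\IIo|^4\Big)\, ,
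\end{equation}
and $t_*=109/9$. In particular
$$
\E\leq\frac{\pi^2}2\chi+\frac{109}{384}\int_\Sigma|\IIo|^4\, ,
$$
with equality only for round spheres. The constant $109/384$ is optimal, even for convex hypersurfaces.
\end{theorem}

The negative quartic term in~\eqref{E4} also produces a new critical point, which answers Problem~\ref{prob}(ii).

\begin{theorem}\label{egg}
There is a real analytic, strictly convex hypersurface of revolution $\Sigma_*\subset\R^5$ which is not a round sphere and has $\B=0$. Its profile curve, viewed in the hyperbolic half-plane and parametrised by arc length, has geodesic curvature
$$
\kappa(s)=\frac{12}{\sqrt{109}}\,\sech 3s\, .
$$
Every immersed hypersphere of revolution in $\R^5$ with $\B=0$ is round or M\"obius equivalent to $\Sigma_*$.
\end{theorem}

Together with (c), this gives a statement about the Loewner--Nirenberg problem. By Bryant's theorem its analogue in $\R^3$ is false.

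\begin{corollary}
There is a bounded strictly convex domain $\Omega\subset\R^5$, not a ball, on which the problem
$$
|\nabla\sigma|^2-\tfrac25\,\sigma\Delta\sigma=1\, ,\qquad\sigma|_\Omega>0\, ,\qquad\sigma|_{\partial\Omega}=0\, ,
$$
has a solution in $C^\infty(\overline\Omega)$.
\end{corollary}

Theorems~\ref{sharp} and~\ref{egg} concern $d=5$ only. We do not determine $t_*$ for $n\geq6$, nor whether non-round hyperspheres with $\B=0$ exist when $d>5$.

The closest earlier results are for a different functional, the Graham--Witten energy with $n=4$. Graham and Reichert~\cite{GR} showed that it is unbounded by evaluating it on products of spheres, and Martino~\cite{Martino} proved that it is unbounded below in each topological type. The idea of testing on degenerating products comes from these works. Its critical points include Hsiang's minimal hyperspheres~\cite{Hsiang}, but minimality does not imply $\B=0$ once $n>2$. Other four dimensional energies, some of them bounded below, appear in~\cite{Guven,Martino,BLMR}, and positive energies without derivatives of $\II$ in~\cite{MN}. See~\cite{LMR} for a survey and~\cite{Lan} for regularity theory in even dimensions. General formul\ae\ for $\E$ and $\B$ are known when $d=4$~\cite{GGHW} and $d=5$~\cite{BGW}. No such formula is needed for Theorem~\ref{unb}. Its proof rests on a residue identity and an estimate which is uniform in the dimension.

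\subsection{Structure of the article}

Section~\ref{energies} sets up two families of test hypersurfaces. In Section~\ref{cyl} we compute the energy density of cylinders and prove Theorem~\ref{unb}; the required estimate is in Appendix~\ref{app}. Theorem~\ref{thr} is proved in Section~\ref{pos}. Section~\ref{five} proves Theorem~\ref{sharp} and applies the same method to the functional of~\cite{GW}. The hypersurface $\Sigma_*$ is constructed in Section~\ref{rev}.

\subsection{Notation}

The unit normal $\hat n$ points away from the chosen side, which for convex hypersurfaces is the interior. We put $\II=\nabla\hat n$, $H=\frac1n\tr\II$ and $K=\det\II$, and $\IIo$ is the trace-free part of $\II$. Thus $H=K=1$ on the unit sphere. Applied to quantities on $\Sigma$, the operators $\nabla$ and $\Delta$ are those of the induced metric. Norms are full tensor norms. We write $[f]_j$ for the $j$th Taylor coefficient of $f$ at $0$.

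\section{Energies of Euclidean hypersurfaces}\label{energies}

\begin{definition}
A {\it natural integrand} is a linear combination $L$ of complete contractions of tensors
$$
\nabla^{j_1}\II\otimes\cdots\otimes\nabla^{j_p}\II\, ,\qquad j_1+\cdots+j_p+p=n\, .
$$
An {\it energy} is a functional $F(\Sigma)=\int_\Sigma L$ on closed hypersurfaces of $\R^d$, with $L$ natural, which is invariant under all M\"obius transformations that keep $\Sigma$ compact. It is {\it reduced} if $L$ vanishes on round spheres.
\end{definition}

In normal coordinates the Euclidean metric is polynomial in $x\II$, and the Taylor coefficients of $\sigma$ are found from it recursively by differentiation and contraction. Hence $v_n$ is natural and $\E$ is an energy.

A count of indices gives $p\equiv n$ modulo $2$, so a change of side multiplies $L$ by $(-1)^n$. Since inversion in a round sphere exchanges its sides, every energy is reduced when $n$ is odd. When $n$ is even, $\int K=\frac12|S^n|\chi$, and any energy can be reduced by subtracting a multiple of this.

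Let $C_k=S^k\times\R^{n-k}\subset\R^d$ be the cylinder of radius one. A natural integrand is constant on $C_k$, and we denote its value by $L(C_k)$.

\begin{lemma}\label{capsule}
For $1\leq k\leq n-1$ there are smooth closed convex hypersurfaces $\Sigma_R$ and a constant $c>0$ such that, for every natural integrand $L$,
$$
\int_{\Sigma_R}L=c\,L(C_k)\,R^{n-k}+O(R^{n-k-1})\quad\text{as }R\to\infty\, .
$$
\end{lemma}

\begin{proof}
Choose a smooth convex function $\rho\geq0$ on $\R$ that vanishes exactly on $(-\infty,0]$. Let $\Sigma_R$ bound the convex body
$$
\{(y,z)\in\R^{k+1}\times\R^{n-k}:|y|^2+\rho(|z|-R)\leq1\}\, .
$$
Over $|z|\leq R$ it coincides with $C_k$. The remaining part has area $O(R^{n-k-1})$, and on it each $\nabla^j\II$ is bounded independently of $R\geq1$.
\end{proof}

By a {\it bump} we mean a connected embedded hypersurface $Z\subset\R^d$ that agrees with a hyperplane outside some ball. Natural integrands have compact support on $Z$, so $F(Z)$ is defined.

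\begin{lemma}\label{bump}
\begin{enumerate}[(i)]
\item Given a bump $Z$, there is a closed connected hypersurface $\Sigma$, M\"obius equivalent to $Z\cup\{\infty\}$, with $F(\Sigma)=F(Z)$ for every reduced energy $F$.
\item Given a closed connected $\Sigma$, there are bumps $Z_\varepsilon$ with $F(Z_\varepsilon)\to F(\Sigma)$ as $\varepsilon\to0$, for every reduced energy $F$. Moreover $Z_\varepsilon\cup\{\infty\}$ is M\"obius equivalent to a $C^1$-small perturbation of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z$ agrees at infinity with $e^\perp$, where $|e|=1$. The M\"obius transformations
$$
\gamma_R(y)=\frac{y-|y|^2e/R}{|e-y/R|^2}
$$
have their poles at $Re$, and tend smoothly to the identity on compact sets as $R\to\infty$. For large $R$ the hypersurfaces $\gamma_R(Z\cup\{\infty\})$ are closed and M\"obius equivalent to each other, so they have the same energy. The flat part of $Z$, together with $\infty$, is mapped into a round sphere, where $L$ vanishes. Letting $R\to\infty$ shows that the common energy is $F(Z)$.

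For (ii), write $\Sigma$ near one of its points as the graph of $h(y)=O(|y|^2)$. Multiply $h$ by $\eta(y/\varepsilon)$, where $\eta$ is smooth, vanishes near $0$, and equals $1$ for $|y|\geq1$. On the altered disc $\nabla^j\II=O(\varepsilon^{-j})$, so a contraction with $p$ factors contributes $O(\varepsilon^p)$ there. Hence the energy of the altered hypersurface tends to $F(\Sigma)$. An inversion centred at the middle of its flat piece turns it into a bump $Z_\varepsilon$, which by (i) has the same energy.
\end{proof}

\section{The singular Yamabe energy of cylinders}\label{cyl}

Write $e_k:=v_n(C_k)$. Solving~\eqref{S} directly to order $n$ gives no control of the sign of $e_k$. We shall instead change variables so that $k$ enters through one parameter, which then factors out of the energy density. Put
\begin{equation}\label{q}
a=\frac{n-1}2\, ,\qquad q=\frac{k(n-1)\big(2n-k(n+1)\big)}{4(n-k)^2}\, ,\qquad w_j=\frac{(n-j)(n-1-j)}{n(n-1)}\, ,
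\end{equation}
and let $\vartheta=y\frac d{dy}$.

\begin{proposition}\label{residue}
Let $1\leq k\leq n-1$, and let $\phi=\phi_2y^2+\cdots+\phi_ny^n$ be the polynomial determined by
\begin{equation}\label{phi}
(\vartheta+1)(d-\vartheta)\phi=\frac{qy^2}{(1-y)^2}+(\vartheta\phi)^2-a(a+1)\Big(e^{2\phi/a}-1-\frac{2\phi}a\Big)
\end{equation}
modulo $y^d$. Then
$$
e_k=2q\Big(1-\frac kn\Big)^{\!n}\,\sum_{j=0}^{n-2}w_j\,[e^{2\phi}]_j\, .
$$
\end{proposition}

\begin{proof}
Let $r=1-x$ be the distance to the axis of $C_k$. For $u=\sigma^{-a}$ depending only on $r$, Equation~\eqref{S} reads
$$
u_{rr}+\frac kr\,u_r=a(a+1)u^{1+2/a}+O(x^a)\, .
$$
Set $\gamma=1-k/n$ and $b=ak/n$, and substitute
$$
y=1-r^\gamma\, ,\qquad u=\gamma^ar^{-b}v(y)\, .
$$
Since $k-2b=1-\gamma$, the first derivative term disappears. Because $b(b+1-k)/\gamma^2=q$, we are left with
\begin{equation}\label{v}
v''+Qv=a(a+1)v^{1+2/a}+O(y^a)\, ,\qquad Q=\frac q{(1-y)^2}\, .
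\end{equation}
Putting $v=y^{-a}e^\phi$ turns~\eqref{v} into~\eqref{phi}. The latter determines $\phi$ recursively, since $(j+1)(d-j)\neq0$ for $j\leq n$.

Next, $\sigma^{-d}r^k\,dx=\gamma^nv^{2+2/a}\,dy$. The density $e_k$ is the residue of this one-form at $x=0$, and residues do not depend on the coordinate. So
$$
e_k=\gamma^n\Res\big(v^{2+2/a}\,dy\big)\, .
$$
Equation~\eqref{v} gives the Pohozaev-type identity
$$
\Big(y\big(v'^2+Qv^2-a^2v^{2+2/a}\big)-vv'\Big)'=(2Q+yQ')v^2-a(2a+1)v^{2+2/a}+O(1)\, .
$$
The left side is the derivative of a Laurent series, so has no residue. Now $a(2a+1)=\frac12n(n-1)$, while $2Q+yQ'=2q(1-y)^{-3}$ and $v^2=y^{1-n}e^{2\phi}$. Therefore
$$
\Res\big(v^{2+2/a}\,dy\big)=\frac{4q}{n(n-1)}\,\big[(1-y)^{-3}e^{2\phi}\big]_{n-2}\, .
$$
The result follows from $[(1-y)^{-3}]_{n-2-j}=\frac12(n-j)(n-1-j)$.
\end{proof}

The parameter $q$ changes sign at $k=2n/(n+1)$, which lies between $1$ and $2$ in every dimension. Indeed
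$$
q=\frac14\ \text{ for }k=1\, ,\qquad q=-\frac{n-1}{(n-2)^2}\ \text{ for }k=2\, .
$$
For these two values the first term of the sum dominates. The following is proved in Appendix~\ref{app}.

\begin{lemma}\label{estimate}
If $n\geq3$ and $k\in\{1,2\}$, then
$$
\frac12<\sum_{j=0}^{n-2}w_j\,[e^{2\phi}]_j<\frac32\, .
$$
Consequently $e_1>0>e_2$.
\end{lemma}

\begin{example}\label{n4}
For $n=4$ we have $\phi_2=q/9$ and $w_2=1/6$, so $e_k=2q(1-k/4)^4(1+q/27)$. For $k=1,2,3$ the values of $q$ are $\frac14,-\frac34,-\frac{63}4$, whence
$$
e_1=\frac{327}{2048}\, ,\qquad e_2=-\frac{35}{384}\, ,\qquad e_3=-\frac{105}{2048}\, .
$$
On the unit sphere $\sigma=x-x^2/2$, so $e_4=\big[(1-x)^4(1-x/2)^{-5}\big]_4=\frac38$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{unb}]
By Lemmas~\ref{capsule} and~\ref{estimate}, $\E$ is unbounded above and below on smooth convex hypersurfaces. Any two of these are joined by a smooth path of such, obtained by translating them to enclose the origin and interpolating their gauge functions. So every real value is attained.

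Now apply Lemma~\ref{bump}(ii) to these convex hypersurfaces and the reduced energy $\E-e_n\int K$. If $n$ is odd then $e_n=0$. If $n$ is even, the resulting bumps $Z$ are diffeomorphic to $\R^n$ and have $\int_ZK=0$ by the Gau\ss--Bonnet theorem. In both cases we obtain bumps for which $\int_Zv_n$ is as large, or as negative, as we please.

Given $\Sigma\subset(M,g)$, choose coordinates centred at a point of $\Sigma$ in which $\Sigma$ is a hyperplane and $g$ is Euclidean at the origin. Move $Z$ rigidly so that it agrees at infinity with this hyperplane and its chosen side. Form $\Sigma_\varepsilon$ by replacing a small disc of $\Sigma$ with the corresponding part of $\varepsilon Z$. The form $v_n\,dA$ is scale invariant and depends continuously on finite jets of the metric and hypersurface. The rescaled metrics converge smoothly to the Euclidean one on compact sets. Hence
$$
\E(\Sigma_\varepsilon)\longrightarrow\E(\Sigma)+\int_Zv_n\, .
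$$
Finally, $\Sigma_\varepsilon$ is the connected sum of $\Sigma$ with the boundary of a standard ball, so is isotopic to $\Sigma$.
\end{proof}

\section{Restoring positivity}\label{pos}

In this section $n=2m\geq4$. We first justify the normal form~\eqref{normal}. Every term of a natural integrand has an even number of factors. By the Gau\ss\ and Codazzi equations, $\nabla^j\II$ is totally symmetric modulo terms with at least three factors. Integration by parts therefore reduces the quadratic terms to $c\,|\nabla^{m-1}\II|^2$, for some constant $c$, plus terms with at least four factors. The linear term of the gradient is then a non-zero multiple of $c\,\Delta^mH$. So $c\neq0$ for a higher Willmore energy, and we may reduce it and divide by $c$.

The following two estimates are for bumps, and the constants $C$ do not depend on the bump.

\begin{lemma}\label{interp}
If $\W$ has the form~\eqref{normal}, then $\W(Z)\geq-C\int_Z|\II|^n$ for every bump $Z$.
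\end{lemma}

\begin{proof}
Put $a_j=\|\nabla^j\II\|_{L^{n/(j+1)}}$ for $0\leq j\leq m-1$. Hamilton's inequality~\cite[Theorem 12.1]{Ham} states that
$$
\|\nabla T\|_{L^{2r}}^2\leq(2r-2+n)\,\|\nabla^2T\|_{L^{r_1}}\|T\|_{L^{r_2}}\, ,\qquad\frac1r=\frac1{r_1}+\frac1{r_2}\leq1\, .
$$
It is proved by one integration by parts, so holds for compactly supported tensors $T$ on any Riemannian $n$-manifold. It gives $a_j^2\leq Ca_{j-1}a_{j+1}$ for $1\leq j\leq m-2$, and hence
$$
a_j\leq C\,a_0^{1-j/(m-1)}a_{m-1}^{j/(m-1)}\, .
$$

Consider a term with $p\geq4$ factors. It contains $n-p\leq2m-4$ derivatives, so after integrating by parts we may assume that no factor carries more than $m-1$ of them. By H\"older's inequality its integral is bounded in modulus by
$$
C\,a_{j_1}\cdots a_{j_p}\leq C\,(a_{m-1}^2)^{\theta}\,(a_0^n)^{1-\theta}\, ,\qquad\theta=\frac{n-p}{n-2}<1\, .
$$
By Young's inequality the sum of all these terms is at least $-a_{m-1}^2-Ca_0^n$. The leading term of $\W$ is $a_{m-1}^2$.
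\end{proof}

The next estimate is false for closed hypersurfaces, as the round sphere shows; this is the reason for passing to bumps. Its proof is a count of critical points of the kind introduced by Chern and Lashof~\cite{CL}, and applied to $\A$ by Shiohama and Xu~\cite{SX}.

\begin{lemma}\label{morse}
For every bump $Z$ we have $\int_Z|\II|^n\leq C\int_Z|\IIo|^n$.
\end{lemma}

\begin{proof}
Let $Z_+$ be the set where $\II$ is definite. Off $Z_+$ some principal curvature is non-negative and some is non-positive, so $|H|\leq|\IIo|$ and $|\II|\leq C|\IIo|$. On $Z_+$ we have $|\II|^n\leq C(|\IIo|^n+|K|)$, because every principal curvature has modulus at least $|H|/2$ wherever $|\IIo|\leq|H|/2$. It therefore suffices to show
\begin{equation}\label{count}
\int_{Z_+}|K|\leq\int_{Z\setminus Z_+}|K|\, .
\end{equation}

For almost every unit vector $e$, the height function in the direction $e$ is a Morse function on $Z$ with finitely many critical points. Outside a ball it is a non-constant linear function on a hyperplane. Its sublevel sets are thus connected at very low and at very high levels. Each local minimum creates a component, and two components can merge only at a critical point of index one. So there are at least as many critical points of index one as local minima.

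Integrate this inequality over $e$, using the area formula for the maps $\pm\hat n$. A point of $Z_+$ is a local minimum for exactly one of the directions $\pm\hat n$. A critical point of index one lies outside $Z_+$ and, as $n>2$, has index one for only one of these directions. This proves~\eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr}]
For large $t$, the two lemmas give $\W+t\A\geq0$ on all bumps. This energy is reduced, so by Lemma~\ref{bump}(ii) the inequality holds on all closed connected hypersurfaces. On these, $\A$ vanishes only for round spheres, where $\W$ vanishes too. Hence
$$
t_*:=\sup\big\{-\W(\Sigma)/\A(\Sigma):\Sigma\text{ closed, connected and not round}\big\}
$$
is finite, and (i) follows.

If $t<t_*$, then $\W+t\A$ is negative on some closed connected hypersurface, and so on some bump. Place $N$ copies of this bump in disjoint balls along one hyperplane. The result is a bump with $N$ times the energy, and Lemma~\ref{bump}(i) gives (ii).

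Finally, $\E$ is a higher Willmore energy by (a) and (b). Its normalisation is unbounded below by Theorem~\ref{unb}, so $t_*>0$.
\end{proof}

\section{A sharp inequality in five dimensions}\label{five}

Now let $n=4$. The Gau\ss\ equation gives
\begin{equation}\label{gauss}
\Rico=2H\IIo-(\IIo^2)_\circ\, ,\qquad|W|^2=\tfrac73|\IIo|^4-4\tr\IIo^4\, ,
\end{equation}
where the subscript denotes the trace-free part. Also
$$
K=H^4-\tfrac12H^2|\IIo|^2+\tfrac13H\tr\IIo^3+\det\IIo\, ,
$$
and Simons' identity integrates to
$$
\int|\nabla\II|^2=\int\Big(16|\nabla H|^2-4H^2|\IIo|^2-4H\tr\IIo^3+|\IIo|^4\Big)\, .
$$
The key quantity is the manifestly non-negative functional
\begin{equation}\label{N}
\begin{split}
\N&:=\int\Big(|\nabla\II|^2+3|\Rico|^2\Big)\\
&\phantom:=\int\Big(16|\nabla H|^2+8H^2|\IIo|^2-16H\tr\IIo^3+|\IIo|^4+3\big|(\IIo^2)_\circ\big|^2\Big)\, .
\end{split}
\end{equation}
The energies on $\R^5$ can be found by imposing invariance on a general integrand, as was first done by Guven~\cite{Guven}. We need the result in the following form.

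\begin{lemma}\label{basis}
Every energy on hypersurfaces of $\R^5$ is a linear combination of $\N$, $\int|W|^2$, $\A$ and $\int K$.
\end{lemma}

\begin{proof}
By the Codazzi equation and Simons' identity, an energy can be written as $\int\big(\alpha|\nabla H|^2+P(H,\IIo)\big)$, with $P$ an invariant quartic polynomial.

An infinitesimal special conformal transformation varies the metric by $\delta g=2\Upsilon g$, where $\Upsilon$ is the height function in some direction $e$. With $\nu=\langle e,\hat n\rangle$, we have $\delta H=\nu-\Upsilon H$, while the endomorphism $\IIo$ varies by $-\Upsilon\IIo$. On $\Sigma$,
$$
\nabla\nu=\II(\nabla\Upsilon)\, ,\qquad\nabla^2\Upsilon=-\nu\II\, ,\qquad\operatorname{div}\IIo=3\nabla H\, .
$$
Hence $\delta\int P=\int\nu\,\partial_HP$ and
$$
\delta\int|\nabla H|^2=2\int\IIo(\nabla H,\nabla\Upsilon)=\int\nu\big(2H|\IIo|^2-12H^3\big)\, .
$$
Applying this to~\eqref{N} gives $\delta\N=-48\int\nu\,\partial_HK=-48\,\delta\!\int K=0$.

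Subtract multiples of $\N$ and $\int K$ from the given energy, so as to remove the terms $|\nabla H|^2$ and $H^4$. What remains has integrand $P=c_1H^2|\IIo|^2+c_2H\tr\IIo^3+P_0(\IIo)$, and $\int\nu\,\partial_HP$ vanishes on every closed hypersurface. The Euler--Lagrange expression of this last integral must therefore vanish identically.

Write $\Sigma$ as the graph of $h$ over its tangent plane at a point where $\II=\operatorname{diag}(1+\lambda,1,1,1)$, and take $e=\hat n$ there. At this point
$$
\partial_HP=\tfrac32c_1\lambda^2+\tfrac38(c_1+c_2)\lambda^3\, ,
$$
and the coefficient of $\partial_1^4h$ in the Euler--Lagrange expression is the second $\lambda$-derivative of this. As $\lambda$ is arbitrary, $c_1=c_2=0$. By~\eqref{gauss}, $P_0$ is a combination of $|W|^2$ and $|\IIo|^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write $\E=c_0\N+c_1\int|W|^2+c_2\A+c_3\int K$. By Lemma~\ref{capsule} the integrands of the two sides agree on $C_1$, $C_2$ and $C_3$; they also agree on the sphere $C_4$. From Example~\ref{n4}, their values are as follows.
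$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|c}
&|\nabla\II|^2+3|\Rico|^2&|W|^2&|\IIo|^4&K&v_4\\\hline
C_1&0&0&9/16&0&327/2048\\
C_2&3&4/3&1&0&-35/384\\
C_3&9&0&9/16&0&-105/2048\\
C_4&0&0&0&1&3/8
\end{array}
$$
Solving, we find $c_0=-\frac3{128}$, $c_1=\frac{39}4c_0$, $c_2=-\frac{109}9c_0$ and $c_3=\frac38$. Since $\int K=\frac43\pi^2\chi$, this is~\eqref{E4}. The normalisation of $\E$ is thus
\begin{equation}\label{W4}
\W=\N+\frac{39}4\int|W|^2-\frac{109}9\A\, .
\end{equation}
So $\W+\frac{109}9\A\geq0$. Equality forces $\nabla\II=0$, and then $\Sigma$ is round by Alexandrov's theorem.

If $t<109/9$, the integrand of $\W+t\A$ is negative on $C_1$. By Lemma~\ref{capsule} this energy is then unbounded below on convex hypersurfaces.
\end{proof}

\begin{example}\label{NPN}
The same table identifies the functional $\int N^A\mathsf P_4N_A$ of~\cite{GW}. In Euclidean space the tractor bundle is trivialised by parallel sections. The normal tractor at $p\in\Sigma$ then becomes
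$$
Y=(Y^+,Y^0,Y^-)=\big(H,\ Hp-\hat n,\ \langle p,\hat n\rangle-\tfrac12H|p|^2\big)\, ,
$$
up to sign, with the quadratic form $2Y^+Y^-+|Y^0|^2$. The operator $\mathsf P_4$ acts on each component. Up to a non-zero constant, it is the obstruction to extending a function on $\Sigma$ smoothly to a $g^o$-harmonic one~\cite{GW14,GW15}.

On $C_k$, write $p=(\omega,z)$ and $H=k/4$. Then $Y^+=H$, $Y^0=((H-1)\omega,Hz)$, and $Y^-=-\frac12H|z|^2$ plus a constant. Constants and the components of $z$ are already harmonic. The extension of $\omega$ is $f(r)\omega$, where
$$
(\sigma^{-3}r^kf')'=k\sigma^{-3}r^{k-2}f\, ,\qquad f=1-\tfrac k4x^2+\cdots\, ,
$$
and the obstruction is the residue of the right hand side. The component $Y^-$ is treated in the same way. So $N^A\mathsf P_4N_A$ is a fixed non-zero multiple of
$$
k(1-H)^2\Res\big(\sigma^{-3}r^{k-2}f\,dx\big)+(4-k)H^2\Res\big(\sigma^{-3}r^k\,dx\big)\, .
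$$
From~\eqref{S}, $\sigma=x-\frac k8x^2+\frac{k(k-4)}{36}x^3+\cdots$. The display therefore equals $\frac{105}{128},\frac5{24},\frac{33}{128},0$ for $k=1,2,3,4$, and the normalised functional is
$$
\W'=\N+\frac{51}4\int|W|^2-\frac{70}3\A\, .
$$
This too is unbounded below, and its threshold is $70/3$. Nevertheless
$$
210\,\W-109\,\W'=101\,\N+\frac{2631}4\int|W|^2\geq0\, .
$$
This confirms, in $\R^5$, the suggestion in~\cite{GW} that their functional could be used to alter $\E$ to a positive energy.
\end{example}

\section{A non-round solution of the higher Willmore equation}\label{rev}

As for Willmore surfaces of revolution~\cite{LS,BG}, we reduce to a problem for curves in the hyperbolic plane. Let $\Sigma\subset\R\times\R^4$ be generated by a curve $(z,r)$ in the half-plane $r>0$. Let $s$ be its arc length for the metric $(dz^2+dr^2)/r^2$, and denote $d/ds$ by a prime. Then
\begin{equation}\label{curve}
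z'=r\sin\psi\, ,\qquad r'=-r\cos\psi\, ,\qquad\psi'=-\sin\psi-\kappa\, ,
\end{equation}
for an angle $\psi$, where $\kappa$ is the hyperbolic geodesic curvature.

\begin{lemma}\label{EL}
Put $\beta=109/16$ and
$$
E=-2\kappa''+18\kappa-4\beta\kappa^3\, ,\qquad G=-\kappa'^2+9\kappa^2-\beta\kappa^4\, .
$$
Then $G'=\kappa'E$. Away from the axis, $\B=0$ if and only if
\begin{equation}\label{ELeq}
E''+(\kappa^2-1)E-\kappa G=0\, .
\end{equation}
\end{lemma}

\begin{proof}
The first statement is immediate. The principal curvatures of $\Sigma$ are
\begin{equation}\label{principal}
\lambda_1=\frac{\sin\psi}r\quad\text{(three times)}\, ,\qquad\lambda_2=\frac{\sin\psi+\kappa}r\, .
\end{equation}
By~\eqref{curve}, $\lambda_1'=-\kappa\cos\psi/r$ and $\lambda_2'=\kappa'/r$. Since $\nabla\II$ is totally symmetric,
$$
|\nabla\II|^2=\frac{\lambda_2'^2+9\lambda_1'^2}{r^2}=\frac{\kappa'^2+9\kappa^2\cos^2\psi}{r^4}\, .
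$$
Moreover $W=0$, $|\IIo|^4=\frac9{16}\kappa^4/r^4$, and
$$
|\Rico|^2=3\lambda_1^2(\lambda_2-\lambda_1)^2=\frac{3\kappa^2\sin^2\psi}{r^4}\, .
$$
The area element is $r^4\,ds$ times that of $S^3$. So~\eqref{W4} becomes
\begin{equation}\label{red}
\W=2\pi^2\int\ell\,ds\, ,\qquad\ell=\kappa'^2+9\kappa^2-\beta\kappa^4\, .
\end{equation}

Under a normal displacement $\varphi$ of the curve, $\delta\kappa=\varphi''+(\kappa^2-1)\varphi$ and $\delta(ds)=-\kappa\varphi\,ds$. Note that $E=\ell_\kappa-(\ell_{\kappa'})'$ and $G=\ell-\kappa'\ell_{\kappa'}$. For compactly supported $\varphi$ we thus have
$$
\delta\int\ell\,ds=\int(E\,\delta\kappa-G\kappa\varphi)\,ds=\int\big(E''+(\kappa^2-1)E-\kappa G\big)\varphi\,ds\, .
$$
By (a), the gradient of $\W$ is a non-zero multiple of $\B$. As $\B$ is rotationally invariant, it vanishes exactly when all these variations do.
\end{proof}

Equation~\eqref{ELeq} is of fourth order in $\kappa$, but smoothness at the axis forces it to drop to first order.

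\begin{lemma}\label{drop}
If an immersed hypersphere of revolution has $\B=0$, then $E=G=0$.
\end{lemma}

\begin{proof}
Near a pole, $\lambda_2-\lambda_1$ is a smooth even function of $r$ that vanishes at $r=0$, and $r$ is comparable to $e^{-|s|}$. So $\kappa=r(\lambda_2-\lambda_1)$ and its $s$-derivatives are $O(e^{-3|s|})$. The same is then true of $\xi=(E,E',G)$.

By Lemma~\ref{EL}, $\xi$ solves the linear system
$$
\xi'=\begin{pmatrix}0&1&0\\1-\kappa^2&0&\kappa\\\kappa'&0&0\end{pmatrix}\xi\, .
$$
The operator norm of this matrix tends to $1$ as $s\to\infty$. So a non-zero solution satisfies $|\xi|\geq ce^{-2s}$ for some $c>0$ and all large $s$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{egg}]
The solutions of $E=G=0$ are $\kappa=0$ and
$$
\kappa=\pm\kappa_0\sech3(s-s_0)\, ,\qquad\kappa_0=\frac3{\sqrt\beta}=\frac{12}{\sqrt{109}}\, .
$$
The first gives round spheres. A curve is determined by its curvature up to an isometry of the hyperbolic plane, and such isometries extend to M\"obius transformations of $\R^5\cup\{\infty\}$. So Lemma~\ref{drop} proves the uniqueness statement.

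For existence, solve~\eqref{curve} with $\kappa=\kappa_0\sech3s$ and $(z,r,\psi)=(0,1,\pi/2)$ at $s=0$. The curve is symmetric under $z\mapsto-z$, so we consider $s\geq0$. As long as $\psi>0$, it is decreasing, and
$$
(e^s\psi)'=e^s(\psi-\sin\psi-\kappa)\geq-2\kappa_0e^{-2s}\, .
$$
Since $\kappa_0<1.2<\pi/2$, the angle $\psi$ never reaches zero. Using also $\psi'\leq-\sin\psi$, we obtain
\begin{equation}\label{bounds}
0<\frac\pi2-\kappa_0\leq e^s\psi\leq2\, .
\end{equation}
In particular $z$ is strictly increasing, and the principal curvatures~\eqref{principal} are positive.

It remains to show that the hypersurface closes up analytically as $s\to\infty$. Put $y=e^{-s}$ and $f=\psi/y$. Then $\kappa=2\kappa_0y^3/(1+y^6)$, and~\eqref{curve} becomes
$$
\frac{df}{dy}=\frac{\sin(yf)-yf}{y^2}+\frac{2\kappa_0y}{1+y^6}\, ,
$$
$$
\frac d{dy}\log\frac ry=\frac{\cos(yf)-1}y\, ,\qquad\frac{dz}{dy}=-\frac ry\sin(yf)\, .
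$$
The right side of the first equation is analytic in $(y,f)$ and odd in $y$. By~\eqref{bounds}, $f$ has a positive limit as $y\to0$, and so extends to an even analytic function near $y=0$. The other two equations now show that $\log(r/y)$ and $z$ are even and analytic in $y$. Thus $z$ is an even analytic function of $r$ near $r=0$, and the hypersurface extends analytically across the axis. There, all principal curvatures equal the positive number $\lim yf/r$.

We have obtained a closed, embedded, real analytic hypersurface $\Sigma_*$ with positive principal curvatures. It is not round, because $\kappa\neq0$. By Lemma~\ref{EL}, $\B=0$ away from the two poles, and by continuity $\B=0$ everywhere.
\end{proof}

\begin{remark}
From~\eqref{red} and $G=0$ we get $\W(\Sigma_*)=4\pi^2\int\kappa'^2\,ds=8\pi^2\kappa_0^2$. Hence $\E(\Sigma_*)=\frac{82}{109}\pi^2$, whereas $\E(S^4)=\pi^2$.

The construction uses only that $\beta>36/\pi^2$. It therefore also gives a non-round convex critical point of the functional in Example~\ref{NPN}, for which $\beta=105/8$. On the other hand, for $\W+t\A$ with $t\geq t_*$ we have $\beta\leq0$, and the only solution of $E=G=0$ that decays at both ends is $\kappa=0$. So, among hyperspheres of revolution, passing the threshold restores uniqueness as well as positivity.
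\end{remark}

\appendix

\section{Proof of Lemma~\ref{estimate}}\label{app}

For $0\leq J\leq n-2$ and a power series $f$, put
$$
\|f\|_J=\sum_{j=0}^Jw_j\,\big|[f]_j\big|\, .
$$
Since $w_j=(1-\frac jn)(1-\frac j{n-1})$, we have $w_{i+l}\leq w_iw_l$ whenever $i+l\leq n-2$. So $\|fh\|_J\leq\|f\|_J\|h\|_J$.

We claim that $\|\phi\|_J\leq\frac15$. This is trivial for $J\leq1$. Let $J\geq2$ and suppose that $X:=\|\phi\|_{J-1}\leq\frac15$. For $j\leq J$, the coefficient $\phi_j$ is the $j$th coefficient of the right side of~\eqref{phi}, divided by $(j+1)(d-j)$. The two non-linear terms there involve only those $\phi_i$ with $i\leq J-2$. We bound the contributions of the three terms to $\|\phi\|_J$ in turn, using
\begin{equation}\label{wj}
\frac{w_j}{d-j}\leq\frac{n-1-j}{n(n-1)}\, .
\end{equation}

The first term has $j$th coefficient $q(j-1)$. By~\eqref{wj} it contributes at most
$$
|q|\sum_{j=2}^{n-2}\frac{n-1-j}{n(n-1)}=|q|\,\frac{(n-2)(n-3)}{2n(n-1)}\, .
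$$
For $k=1$ this is less than $\frac18$. For $k=2$ it equals $\frac{n-3}{2n(n-2)}$, which is also less than $\frac18$.

The second term has $j$th coefficient $\sum_{i+l=j}il\,\phi_i\phi_l$. Suppose that $l\leq i$ and $j=i+l\leq n-2$. Then $l\leq(n-2)/2$, so $w_l\geq\frac14$. By~\eqref{wj},
$$
\frac{il\,w_j}{(j+1)(d-j)}\leq\frac{l(n-1-i-l)}{n(n-1)}\leq\frac{(n-1-i)^2}{4n(n-1)}\leq\frac{w_i}4\leq w_iw_l\, .
$$
Thus the second term contributes at most $X^2$.

The third term is $O(y^4)$, so matters only when $4\leq j\leq n-2$. Then $a\geq\frac52$ and $(j+1)(d-j)\geq15$. Its contribution is at most
$$
\frac{a(a+1)}{15}\Big(e^{2X/a}-1-\frac{2X}a\Big)\leq\frac2{15}\Big(1+\frac1a\Big)e^{2X/a}X^2\leq\frac{X^2}4\, .
$$

Altogether $\|\phi\|_J\leq\frac18+\frac54\cdot\frac1{25}<\frac15$, which proves the claim. Since $w_0=1$, we conclude that
$$
\Big|\sum_{j=0}^{n-2}w_j\,[e^{2\phi}]_j-1\Big|\leq\|e^{2\phi}-1\|_{n-2}\leq e^{2/5}-1<\frac12\, .
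$$
By Proposition~\ref{residue}, $e_k$ therefore has the sign of $q$ for $k=1,2$. \qed

\end{document}
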